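\documentclass{amsart}
\usepackage{fullpage}
\usepackage{amsfonts,amssymb,latexsym,amsthm,mathtools}

\numberwithin{equation}{section}

\def\bfp{{\mathbf p}}
\def\bfl{{\mathbf l}}
\def\bs{\setminus}
\newcommand{\up}{{\uparrow}}

\theoremstyle{plain}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{theo}{Theorem}[section]

\title{Length of an intersection: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The length of a well partially ordered set (WPO) is the largest order type of
its linear extensions. Delhomm\'e and Pouzet proved that if $n\geq 2$ WPO on
one set of infinite cardinality $\kappa$ have lengths $\kappa\cdot q_i+r_i$,
with $r_i<\kappa$, then their intersection has length less than
\[
\kappa\cdot\bigotimes_{1\leq i\leq n}q_i+\Big|\sum_{1\leq i\leq n}r_i\Big|^+,
\]
and that this bound is best possible, even for well orders. We give a short
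proof of their theorem. The orderings are replaced, one at a time, by maps into
the ordinals $q_i$, and the bound is then read off the product
$q_1\times\dots\times q_n$.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Presentation of the result}

A poset $\bfp=(X,\leq)$ is \emph{well partially ordered} (a WPO) if it has
neither an infinite descending chain nor an infinite antichain. Equivalently,
each of its linear extensions is a well order (Wolk~\cite{wolk}). By a theorem
of de Jongh and Parikh~\cite[Theorem~2.13]{djp}, one of these extensions has the
largest order type; this type is the \emph{length} $\ell(\bfp)$. The length of a
product of ordinals, ordered componentwise, is their natural (Hessenberg)
product:
\begin{equation}\label{eq:carruth}
\ell(q_1\times\dots\times q_n)=q_1\otimes\dots\otimes q_n.
\end{equation}
This goes back to Carruth~\cite{carruth}; see also~\cite{djp,bg}.

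Given WPO $\bfp_i=(X,\leq_i)$, $1\leq i\leq n$, on one set, their
\emph{intersection} is the poset on $X$ in which $x\leq y$ means that
$x\leq_i y$ for every $i$. It embeds in the product of the $\bfp_i$, so it is a
WPO. Answering a question of Forster, Delhomm\'e and Pouzet determined how long
it can be.

\begin{theo}[Delhomm\'e and Pouzet~\cite{dp}]\label{theo:main}
Let $n\geq 2$, and let $\alpha_1,\dots,\alpha_n$ be ordinals of the same
infinite cardinality $\kappa$. Write $\alpha_i=\kappa\cdot q_i+r_i$ with
$r_i<\kappa$. The least ordinal that exceeds the length of every intersection of
WPO $\bfp_1,\dots,\bfp_n$ of respective lengths $\alpha_1,\dots,\alpha_n$ is
\[
\kappa\cdot\bigotimes_{1\leq i\leq n}q_i+\Big|\sum_{1\leq i\leq n}r_i\Big|^+ .
\]
The same holds if the $\bfp_i$ range over well orders only.
\end{theo}

Here $|\beta|^+$ is the least cardinal greater than $\beta$, which is $\beta+1$
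if $\beta$ is finite. If $n=1$, or if the $\alpha_i$ are finite, the least strict
upper bound is trivially $\alpha_1+1$. For $n=2$ and $\alpha_1=\omega$ the
theorem gives the bound $\alpha_2+1$, so the intersection has length exactly
$\alpha_2$. This case was conjectured by Forster, and is applied in~\cite{dp} to
sierpinskisations.

The proof in~\cite{dp} is the only one we know of. It reduces the theorem to the
case $n=2$, by means of a vertex extension lemma and of the associativity of
several auxiliary operations on ordinals. The upper bound is then obtained by
transfinite induction on $(\alpha_1,\alpha_2)$, in three cases, using a lemma on
cutting a WPO and a calculus of strict upper bounds of natural sums.

The proof below needs none of these steps. We show directly, for all $n$ at
once, that the least strict upper bound is
\[
\kappa\cdot\ell(q_1\times\dots\times q_n)+\Big|\sum_{1\leq i\leq n}r_i\Big|^+ .
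\]
Formula~\eqref{eq:carruth}, on which~\cite{dp} also relies, serves only to
evaluate this expression; we make no computation with natural sums or products.
The new ingredient is Lemma~\ref{lem:replace}. It replaces a WPO of length
$\kappa\cdot q+r$ by the chain $q$, allowing fewer than $\kappa$ exceptions at
each vertex. Its conclusion has the same form as its hypothesis, so it can be
applied to each of the $n$ orderings in turn.

Some of the ideas have earlier sources. The construction for the lower bound is
a condensed form of the two constructions of~\cite{dp} (mixing bijections, and
sums taken in opposite orders). Labelling vertices by tuples of ranks is the
device of Seidenberg's proof~\cite{seidenberg} of the Erd\H{o}s--Szekeres
theorem. Blass and Gurevich~\cite{bg} use the length of a product of ordinals to
bound the height of a transitive relation covered by well founded ones. Treating
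one coordinate at a time is modelled on the compressions of extremal set theory,
as in~\cite{cl}.

\subsection{Organisation of the paper}
Section~\ref{section:prelim} contains the notation and two elementary lemmas.
Theorem~\ref{theo:main} is proved in Section~\ref{section:proof}, the minoration
in Section~\ref{section:minoration} and the majoration in
Section~\ref{section:majoration}.

\section{Preliminaries}\label{section:prelim}

\subsection{Ordinals}
Cardinals are identified with initial ordinals, and $\kappa$ is a fixed infinite
cardinal, regular or singular. A set is \emph{small} if its cardinality is less
than $\kappa$, and \emph{large} otherwise. Finite unions of small sets are
small, every large subset of $\kappa$ has order type $\kappa$, and
$\delta+\kappa=\kappa$ for $\delta<\kappa$.

A well order of type at least $\kappa\cdot\mu$ begins with $\mu$ consecutive
intervals of type $\kappa$, its first $\mu$ \emph{blocks}. After the deletion of
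a small set, each block still has type $\kappa$.

\subsection{Posets and WPO}
Let $\bfp=(X,\leq)$ be a WPO. For $x\in X$, put $\up x:=\{y\in X:x\leq y\}$.
For $Y\subseteq X$, we write $\ell(Y)$ for the length of the induced poset
$\bfp\restriction Y$, and $\lambda(Y)$ for the quotient of $\ell(Y)$ by
$\kappa$, that is, the largest $\mu$ such that $\kappa\cdot\mu\leq\ell(Y)$. A
set $F\subseteq Y$ is a \emph{final segment} of $Y$ if $Y\cap\up x\subseteq F$
for all $x\in F$. Any linear extension of an induced subposet is the restriction
of a linear extension of the whole poset, so
\begin{equation}\label{eq:monotone}
Z\subseteq Y\ \Longrightarrow\ \ell(Z)\leq\ell(Y).
\end{equation}

\begin{lem}\label{lem:cone}
If $g$ maps a large set $S$ into a WPO, then there is $x\in S$ such that
$\{z\in S:g(x)\leq g(z)\}$ is large.
\end{lem}

\begin{proof}
The set $g(S)$ has finitely many minimal elements $g(x_1),\dots,g(x_k)$, and the
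$k$ sets $\{z\in S:g(x_j)\leq g(z)\}$ cover $S$.
\end{proof}

\begin{lem}\label{lem:append}
Let $Z\subseteq Y$ be subsets of a WPO, and let $F$ be a final segment of $Y$.
If $Z\cap F$ is small, then $\kappa\cdot\lambda(Z)+|F|\leq\ell(Y)$.
\end{lem}

\begin{proof}
Take a linear extension of $Z$ of type $\ell(Z)$ and delete the elements of $F$.
What remains has type at least $\kappa\cdot\lambda(Z)$. Put a linear extension
of $F$ on top of it. As $F$ is a final segment of $Y$, the result is a linear
extension of $Z\cup F\subseteq Y$, and~\eqref{eq:monotone} applies.
\end{proof}

\section{Proof of Theorem~\ref{theo:main}}\label{section:proof}

With the notation of the theorem, put
\[
Q:=q_1\times\dots\times q_n,\qquad \mu:=\ell(Q),\qquad
\rho:=|r_1+\dots+r_n| .
\]
Note that $1\leq|Q|\leq\kappa$ and $\rho<\kappa$. By~\eqref{eq:carruth}, the
ordinal in the theorem is $\kappa\cdot\mu+\rho^+$.
Proposition~\ref{prop:major} says that it is a strict upper bound for
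intersections of WPO. Every smaller ordinal is at most $\kappa\cdot\mu+\gamma$
for some $\gamma$ of cardinality $\rho$, so by Proposition~\ref{prop:minor} it
is not a strict upper bound, even for intersections of well orders. The two
propositions therefore prove the theorem.

\subsection{Minoration}\label{section:minoration}

\begin{prop}\label{prop:minor}
For every ordinal $\gamma$ of cardinality $\rho$, there are well orders
$\bfp_1,\dots,\bfp_n$ of types $\alpha_1,\dots,\alpha_n$ whose intersection has
a linear extension of type $\kappa\cdot\mu+\gamma$.
\end{prop}

\begin{proof}
Let $C$ and $R$ be disjoint well orders of types $\kappa$ and $\gamma$. Choose a
map $g=(g_1,\dots,g_n):C\to Q$ such that $g^{-1}(a)$ is large for every
$a\in Q$, and split $R$ into disjoint sets $R_1,\dots,R_n$ with $|R_i|=|r_i|$.
Let $(a_\xi)_{\xi<\mu}$ enumerate $Q$ along a linear extension of type $\mu$. On
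$C\cup R$, form the ordered sums
\[
\bfp_i:=(R\bs R_i)+\sum_{c<q_i}g_i^{-1}(c)+R_i^*,
\qquad
\bfl:=\sum_{\xi<\mu}g^{-1}(a_\xi)+R,
\]
where $R_i^*$ is the set $R_i$ reordered in type $r_i$, and every other summand
keeps the ordering of $C$ or of $R$. The sets $g_i^{-1}(c)$ and $g^{-1}(a_\xi)$
have type $\kappa$, and $R\bs R_i$ is small. Hence $\bfp_i$ has type
$\kappa\cdot q_i+r_i$, and $\bfl$ has type $\kappa\cdot\mu+\gamma$.

To see that $\bfl$ extends the intersection, let $x$ strictly precede $y$ in
$\bfl$. It suffices to find $i$ such that $x<_iy$.
\begin{itemize}
\item Suppose that $y\in R_j$. If $x\notin R_j$, take $i=j$. If $x\in R_j$, take
any $i\neq j$, which is possible as $n\geq 2$.
\item Suppose that $y\in C$, so that $x\in C$. If $g(x)=g(y)$, take any $i$.
Otherwise $g(y)\not\leq g(x)$ in $Q$, and we take $i$ with $g_i(x)<g_i(y)$.
\qedhere
\end{itemize}
\end{proof}

\subsection{Majoration}\label{section:majoration}

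\begin{lem}\label{lem:replace}
Let $(X,\leq)$ be a WPO of length $\kappa\cdot q+r$, with $r<\kappa$. Let $\lhd$
be a transitive relation on $X$ such that
$\{x:x\lhd y\text{ and }y\leq x\}$ is small for every $y\in X$. Then there is a
map $f$ from $X$ to the ordinals such that:
\begin{enumerate}
\item\label{item:small}
$\{x:x\lhd y\text{ and }f(y)\leq f(x)\}$ is small for every $y\in X$;
\item\label{item:range}
$f(x)<q$ for all but at most $|r|$ vertices $x$.
\end{enumerate}
\end{lem}

\begin{proof}
Put $E(y):=\{x:x\lhd y\}$ and
\[
f(y):=\lambda(E(y)).
\]
By hypothesis $E(x)\cap\up x$ is small for every $x$. Consequently, for
$Y\subseteq X$:
\begin{equation}\label{eq:drop}
\text{if $E(x)\subseteq Y$ and $Y\cap\up x$ is large, then $f(x)<\lambda(Y)$.}
\end{equation}
Indeed, Lemma~\ref{lem:append}, with $Z=E(x)$ and $F=Y\cap\up x$, gives
$\kappa\cdot f(x)+\kappa\leq\ell(Y)$.

\eqref{item:small} Suppose that $S:=\{x\in E(y):f(y)\leq f(x)\}$ is large. By
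Lemma~\ref{lem:cone}, $S\cap\up x$ is large for some $x\in S$. Since $\lhd$ is
transitive, $E(x)\subseteq E(y)$. So~\eqref{eq:drop}, with $Y=E(y)$, gives
$f(x)<f(y)$, contrary to $x\in S$.

\eqref{item:range} Let $F:=\{x\in X:\up x\text{ is small}\}$. If $x\notin F$,
then $f(x)<q$ by~\eqref{eq:drop} with $Y=X$. The set $F$ is a final segment of
$X$, and it is small by Lemma~\ref{lem:cone}. So Lemma~\ref{lem:append}, with
$Z=Y=X$, gives $\kappa\cdot q+|F|\leq\kappa\cdot q+r$, whence $|F|\leq|r|$.
\end{proof}

\begin{prop}\label{prop:major}
If $(X,\leq_1),\dots,(X,\leq_n)$ are WPO of lengths $\alpha_1,\dots,\alpha_n$,
then every linear extension of their intersection has type less than
$\kappa\cdot\mu+\rho^+$.
\end{prop}

\begin{proof}
Let $\prec$ be the strict ordering of such an extension. We define maps
$f_1,\dots,f_n$ from $X$ to the ordinals so that, for $0\leq i\leq n$ and every
$y\in X$, the set
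\[
S_i(y):=\{x\prec y:\ f_j(y)\leq f_j(x)\text{ for all }j\leq i,\quad
y\leq_jx\text{ for all }j>i\}
\]
is small. The sets $S_0(y)$ are empty, because $\prec$ extends the intersection.
Given $f_1,\dots,f_{i-1}$, let $x\lhd y$ mean that
\[
x\prec y,\qquad f_j(y)\leq f_j(x)\text{ for all }j<i,\qquad
y\leq_jx\text{ for all }j>i.
\]
This relation is transitive, and $\{x:x\lhd y\text{ and }y\leq_ix\}$ is the
small set $S_{i-1}(y)$. Lemma~\ref{lem:replace}, applied to $(X,\leq_i)$ and
$\lhd$, provides $f_i$ such that every $S_i(y)$ is small and $f_i(x)<q_i$ for
all but at most $|r_i|$ vertices $x$.

Thus $f:=(f_1,\dots,f_n)$ maps $X\bs R$ into $Q$, for some set $R$ with
$|R|\leq\rho<\kappa$.

Suppose now that $\prec$ has type at least $\kappa\cdot\mu+\rho^+$, and let
$B_\xi$, $\xi<\mu$, be its first $\mu$ blocks. For each $\xi<\mu$,
Lemma~\ref{lem:cone} gives $x_\xi\in B_\xi\bs R$ such that
\[
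A_\xi:=\{x\in B_\xi\bs R:f(x_\xi)\leq f(x)\}
\]
is large. More than $\rho$ vertices lie above all these blocks; let $x_\mu$ be
one that is not in $R$. Then
\[
\xi<\eta\leq\mu\ \Longrightarrow\ f(x_\eta)\not\leq f(x_\xi),
\]
for otherwise the large set $A_\xi$ would be included in the small set
$S_n(x_\eta)$. So the elements $f(x_\xi)$, $\xi\leq\mu$, are distinct, and the
ordering of their indices is a linear extension, of type $\mu+1$, of a subposet
of $Q$. This contradicts~\eqref{eq:monotone}, since $\ell(Q)=\mu$.
\end{proof}

\end{document}
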